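\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bD{\mathbb{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\HP{\mathcal{HP}}
\def\ep{\varepsilon}

\begin{document}

\title{Moments of the Stochastic Heat Equation with Fractional-Colored Noise,
by Averaging over Time Lags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Balan and Tudor on the
equation $u_t=\frac12\Delta u+u\dot W$, where $\dot W$ is fractional in time
with index $H\ge1/2$, and its spatial covariance is a Riesz, Bessel, heat or
Poisson kernel. The theorem gives existence, uniqueness, convergence of the
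mollified solutions, and a formula for the moments in terms of a weighted
intersection local time. We write this local time, and all its mollifications,
as averages of additive functionals of a single Brownian motion. Jensen's
inequality then reduces the proof to Khas'minskii's lemma when $d<2+\alpha$, and
to one application of It\^o's formula when $d=2+\alpha$.
\end{abstract}

\section{Introduction}

The heat equation with a Gaussian random potential is one of the basic examples
in the theory of stochastic partial differential equations. If the noise is
white in time, it can be solved by martingale methods, as in Dalang's article
\cite{dalang}; see \cite{tindel} for a recent account. If the noise is fractional
in time, these methods are unavailable, and one usually estimates the Wiener
chaos expansion of the solution term by term.

We are concerned with the Cauchy problem
\begin{equation}\label{heat}
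\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\quad t>0,\ x\in\bR^d,
\qquad u_{0,x}=u_0(x),
\end{equation}
understood in the Skorohod sense. Here $u_0\in C_b(\bR^d)$ is deterministic, and
the noise has Hurst index $H\in[1/2,1)$ in time and covariance kernel $f$ in
space.

Hu and Nualart \cite{HN} treated the case $f=\delta_0$. Balan and Tudor \cite{BT}
extended their method to four families of kernels. The main theorem of
\cite{BT} constructs the solution by mollifying the noise, and expresses its
moments through the ``convoluted weighted'' intersection local time $L_t$ of two
independent Brownian motions. For Riesz and Bessel kernels of order $\alpha$, it
holds at all times if $d<2+\alpha$, and up to a critical time if $d=2+\alpha$ and
$H>1/2$. The proof estimates every moment of $L_t$, using Fourier transforms, the
Hardy--Littlewood--Sobolev inequality and integrals over simplices.

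Hu, Huang, Nualart and Tindel \cite{HHNT} later treated general covariances by
Fourier estimates of the chaos terms, under Dalang's condition, which excludes
$d=2+\alpha$. Critical fractional noises were studied by Chen \cite{chen}. For
these noises, the exact blow-up time of the moments was found in \cite{CDOT}, by
a considerably longer argument.

In the present article we prove the theorem of \cite{BT} starting from the
identity
$$L_t=\int_{[-t,t]}\gamma(dv)\int_{\{s:\ s,\,s+v\in[0,t]\}}f(B_{s+v}-B'_s)\,ds,$$
where $\gamma$ is the temporal covariance. For a fixed lag $v$, the process
$B_{s+v}-B'_s$ is a Brownian motion. By Jensen's inequality, it is therefore
enough to bound exponential moments of its additive functionals. This device
comes from the polaron literature: see Lemma 2 of Frank, Lieb, Seiringer and
Thomas \cite{FLST}, and Theorem 2.3 of Bley and Thomas \cite{bley}, which covers
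$f(y)=|y|^{-b}$ with $b<2$.

We add two observations. First, the device survives at the critical exponent
$b=2$. The inner integral is then infinite at $v=0$, but its logarithmic
exponential moment grows only like $\log(1/|v|)$, which is $\gamma$-integrable.
Second, mollifying the noise merely randomizes the lag and the starting point, so
the approximations need no estimates of their own. The passage from these bounds
to the solution follows the scheme of \cite{HN,BT}.

The critical time in \cite{BT} involves a constant $D_{\alpha,d}$, specified only
as a constant for which a certain upper bound holds. The argument just described
proves the theorem with an explicit such constant, and with every such constant
if $d\ge8$. A separate computation shows that the smallest one is also allowed
when $3\le d\le7$.

The plan of the article is the following. Section 2 describes the noise and the
notion of solution. Section 3 contains the estimates on the local time, and
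Section 4 the main theorem. The computation for the smallest constant is given in
Appendix A.

\section{Preliminaries}

Let $p_t$ be the heat kernel, and let $B,B',B^1,B^2,\ldots$ be independent
standard Brownian motions in $\bR^d$, independent of the noise. The symbol $E^X$
denotes integration with respect to the variable $X$ alone. Up to a positive
factor, $f(y)$ is one of the following kernels of order $\alpha>0$:
$$\begin{array}{ll}
\mbox{Riesz }(\alpha<d): & |y|^{\alpha-d},\\[1mm]
\mbox{Bessel }(\alpha<d): &
\int_0^\infty w^{(\alpha-d)/2-1}e^{-w}e^{-|y|^2/(4w)}\,dw,\\[1mm]
\mbox{heat}: & e^{-|y|^2/(2\alpha)},\\[1mm]
\mbox{Poisson}: & (|y|^2+\alpha^2)^{-(d+1)/2}.
\end{array}$$
Set $b=d-\alpha$ for the first two and $b=0$ for the last two. Each kernel is
even, positive definite and continuous off the origin, and
\begin{equation}\label{f}
0\le f(y)\le c|y|^{-b},\qquad\mbox{where}\quad c=\lim_{y\to0}|y|^bf(y)\in(0,\infty).
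\end{equation}
(For the Bessel kernel, substitute $w=|y|^2w'$.) We always assume that either
$b<2$ (the {\bf subcritical case}), or $b=2$ and $H>1/2$ (the {\bf critical
case}, in which $d\ge3$). These are the hypotheses of \cite{BT}.

For $0\le\rho<d$, the function $|y|^{-\rho}$ is the sum of a bounded function and
an integrable one. Hence, by scaling,
\begin{equation}\label{gauss}
\sup_{z\in\bR^d}E|z+B_s|^{-\rho}\le Cs^{-\rho/2},\qquad s>0.
\end{equation}

Let $\gamma(dv)=\alpha_H|v|^{2H-2}dv$ with $\alpha_H=H(2H-1)$ if $H>1/2$, and let
$\gamma=\delta_0$ if $H=1/2$. The noise is an isonormal Gaussian process $W$ on
the Hilbert space $\HP$ with inner product
$$\langle g_1,g_2\rangle=\int_{\bR}\gamma(dv)\int_{\bR}ds\int_{\bR^{2d}}
g_1(s+v,y)\,g_2(s,z)\,f(y-z)\,dy\,dz,$$
where functions vanish at negative times. This space contains every measurable
$g$ with $\langle|g|,|g|\rangle<\infty$, and $C_c=C_c((0,\infty)\times\bR^d)$ is
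dense in it (see Section 2.1 of \cite{HHNT}). We write $(\cF_t)$ for the
completed filtration of $W$.

Put $\cE(g)=\exp(W(g)-\frac12\|g\|^2)$. The Gaussian Laplace transform gives
\begin{equation}\label{wick}
E\prod_{i=1}^k\cE(g_i)=\exp\sum_{i<j}\langle g_i,g_j\rangle .
\end{equation}
Let $\cI$ be the Skorohod integral, i.e.\ the adjoint of the Malliavin derivative
$D$. We use two standard facts (see Chapter 1 of \cite{nualart}).
\begin{itemize}
\item[(S1)] Let $K\in L^2(\Omega;\HP)$ and $G\in L^2(\Omega)$ be functionals of
$W$. If $E[G\,\cE(\phi)]=E[\langle K,\phi\rangle\cE(\phi)]$ for all $\phi\in C_c$,
then $K$ is integrable and $\cI(K)=G$. Indeed, $D\cE(\phi)=\phi\,\cE(\phi)$, and
these exponentials span a dense subspace of $\bD^{1,2}$.
\item[(S2)] If $J_n$ is the projection on the $n$-th Wiener chaos and $K$ is
integrable, then $J_0\cI(K)=0$ and $J_{n+1}\cI(K)=\cI(J_nK)$.
\end{itemize}

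\begin{definition}
An adapted square-integrable process $u$ is a {\bf solution} of (\ref{heat}) on
$[0,T)\times\bR^d$ if, for all $t<T$ and $x\in\bR^d$, the process
$K^{t,x}_{s,y}=1_{[0,t]}(s)p_{t-s}(x-y)u_{s,y}$ is Skorohod integrable and
$u_{t,x}=p_tu_0(x)+\cI(K^{t,x})$.
\end{definition}

We now recall the critical times of \cite{BT}. In the subcritical case,
$t_0(k)=\infty$. In the critical case,
\begin{equation}\label{t0}
t_0(k)=\left[k(k-1)D_{\alpha,d}\,2^{-2H}\beta_H^2\,
\Gamma\Big(1-\frac1{2H}\Big)^{2H}\right]^{-1/(2H-1)},
\end{equation}
where $D_{\alpha,d}$ and $\beta_H$ are any positive constants such that
$$\sup_z\,(p_s*f)(z)\le\frac{D_{\alpha,d}}{s},\qquad
\alpha_H\iint\phi(r)\phi(s)|r-s|^{2H-2}drds\le\beta_H^2\|\phi\|_{L^{1/H}}^2$$
for all $s>0$ and $\phi\in L^{1/H}(\bR_+)$. Letting $s\to0$ at $z=0$, and taking
$\phi=1_{[0,1]}$, we get the only properties of these constants that we need:
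\begin{equation}\label{lower}
D_{\alpha,d}\ge cE|B_1|^{-2}=\frac c{d-2},\qquad\beta_H\ge1 .
\end{equation}
Put $R(t)=(t/t_0(2))^{2H-1}$ in the critical case and $R(t)=0$ otherwise. Then
$t<t_0(k)$ if and only if $\binom k2R(t)<1$.

\section{Exponential Moments of the Local Time}

Fix $t>0$. We first consider a single lag $w\ge0$. For $z\in\bR^d$, the process
\begin{equation}\label{Y}
Y_s=z+B_{s+w}-B'_s,\qquad s\ge0,
\end{equation}
is a Brownian motion with generator $\Delta$, started from $z+B_w$.

\begin{lemma}\label{onelag}
The following bounds hold, with $C$ independent of $z$ and $w$.

(i) If $b<2$ and $\theta>0$, then $E\exp(\theta\int_0^tf(Y_s)ds)\le C$.

(ii) If $b=2$, $0<\theta\le(d-2)^2/(4c)$ and $w>0$, then
$$E\exp\Big(\theta\int_0^tf(Y_s)ds\Big)\le C\big(1+w^{-(d-2)/4}\big).$$
\end{lemma}

\noindent{\bf Proof:} (i) This is Khas'minskii's argument \cite{khas}. Let
$\tau=t/N$ and $X=\theta\int_0^\tau f(Y_s)ds$. By (\ref{f}) and (\ref{gauss}), we
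can choose $N$ so that $E_yX\le C\theta\tau^{1-b/2}\le1/2$ for every starting
point $y$. Ordering the times and using the Markov property, we get
$E_yX^n/n!\le2^{-n}$. Hence $E_ye^X\le2$, and the Markov property gives the bound
$2^N$ on $[0,t]$.

(ii) Let $\nu=(d-2)/2$. We use the classical ground state $|y|^{-\nu}$ of Hardy's
inequality (cf.\ \cite{BG}), modified at infinity:
$h(y)=|y|^{-\nu}(1+|y|^2)^{\nu/2}$. Then $1\le h(y)\le C(1+|y|^{-\nu})$, and for
$y\ne0$,
$$\frac{\Delta h}{h}(y)=-\frac{\nu^2}{|y|^2}+\frac{\nu(2+\nu|y|^2)}{(1+|y|^2)^2}
\le-\theta f(y)+d^2 .$$
Since $Y$ never hits the origin, It\^o's formula shows that
$h(Y_s)\exp(\theta\int_0^sf(Y_r)dr-d^2s)$ is a nonnegative local supermartingale,
hence a supermartingale. As $h\ge1$, the expectation in (ii) is at most
$e^{d^2t}Eh(z+B_w)$. We conclude by (\ref{gauss}). $\Box$

\vspace{3mm}

We now define the local time and all its approximations by one formula. Let
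$m=\gamma([-t,t])=2Ht^{2H-1}$. Let $\zeta=(V,U,U',Z)$ have independent entries
and be independent of everything else, where $V$ has law $m^{-1}\gamma$ on
$[-t,t]$, $U$ and $U'$ are uniform on $[0,1]$, and $Z$ is standard normal in
$\bR^d$. For $\kappa=(\ep,\delta)$ and $\kappa'=(\ep',\delta')$ in
$[0,\infty)^2$, set
\begin{align}
F_s&=1_{\{\delta U\le s+V\le t,\ \delta'U'\le s\le t\}}\,
f\big(\sqrt{\ep+\ep'}\,Z+B_{s+V-\delta U}-B'_{s-\delta'U'}\big),\nonumber\\
Q^{\kappa,\kappa'}&=Q^{\kappa,\kappa'}(B,B')=m\,E^\zeta\int_0^tF_s\,ds.\label{Q}
\end{align}
For $\kappa=\kappa'=0$, this is the local time
$$L_t^{B,B'}=\begin{cases}
\alpha_H\int_0^t\int_0^t|r-s|^{2H-2}f(B_r-B'_s)\,dr\,ds&\mbox{if }H>1/2,\\[1mm]
\int_0^tf(B_s-B'_s)\,ds&\mbox{if }H=1/2.
\end{cases}$$
For $\kappa=(\ep,0)$ and $\kappa'=0$, it is the same expression with
$p_\ep*f$ in place of $f$. In \cite{BT}, the local time is defined as the $L^2$
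limit of these variables. The next result shows in particular that the two
definitions agree.

\begin{proposition}\label{average}
(i) We have $\sup_{\kappa,\kappa'}E\exp(\lambda Q^{\kappa,\kappa'})<\infty$ for
all $\lambda>0$ in the subcritical case, and for $0<\lambda m\le(d-2)^2/(4c)$ in
the critical case.

(ii) The map $(\kappa,\kappa')\mapsto Q^{\kappa,\kappa'}$ is continuous from
$[0,\infty)^4$ to $L^1(\Omega)$.
\end{proposition}

\noindent{\bf Proof:} Condition on $\zeta$, and let $w=|V-\delta U+\delta'U'|$.
Take the smaller of the two Brownian times in $F_s$ as the new time variable; it
lies in $[0,t]$. After exchanging $B$ and $B'$ if necessary, we see that
\begin{equation}\label{slice}
\int_0^tF_s^p\,ds\le\int_0^tf(Y_s)^p\,ds,\qquad p\ge1,
\end{equation}
for a process $Y$ of the form (\ref{Y}).

Fix $p>1$ such that $pb<d$, and such that $pb<2$ in the subcritical case and
$p<2H$ in the critical case. In the critical case,
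\begin{equation}\label{lag}
\sup_{\delta,\delta'}E\,w^{1-p}<\infty .
\end{equation}
Indeed, for every $y\in\bR$ we have
$|v|^{2H-2}|v-y|^{1-p}\le|v|^{2H-1-p}+|v-y|^{2H-1-p}$, and $2H-1-p\in(-1,0)$.

(i) Let $X=\lambda m\int_0^tF_sds$ and $\psi=\log E[e^X\mid\zeta]$. By
(\ref{slice}) and Lemma \ref{onelag}, $0\le\psi\le C$ in the subcritical case. In
the critical case,
$$0\le\psi\le C+\log\big(1+w^{-(d-2)/4}\big)\le C'(1+w^{1-p}).$$
Thus $E\psi$ is bounded, uniformly in $\kappa,\kappa'$. By Jensen's inequality,
$$E\exp(\lambda Q^{\kappa,\kappa'}-E\psi)=E\exp\big(E^\zeta[X-\psi]\big)
\le E\,e^{X-\psi}=1 .$$

(ii) By (\ref{slice}), (\ref{f}) and (\ref{gauss}),
$$E\int_0^tF_s^p\,ds\le C\,E\int_0^t(w+2s)^{-pb/2}ds .$$
This is bounded uniformly in $\kappa,\kappa'$: directly if $pb<2$, and by
(\ref{lag}) if $b=2$. So the functions $F$ are uniformly integrable on
$\Omega\times[0,t]$. At a given $(\kappa,\kappa')$, for almost every
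$(\omega,s)$, the indicator in $F_s$ is locally constant in the parameters and,
where it equals $1$, the argument of $f$ is nonzero. Hence $F_s$ is continuous in
the parameters at that point, and Vitali's theorem applies. $\Box$

\begin{corollary}\label{exp}
If $\lambda>0$ and $\lambda R(t)<1$, then
$\sup_{\kappa,\kappa'}E\exp(\lambda Q^{\kappa,\kappa'})<\infty$.
\end{corollary}

\noindent{\bf Proof:} Only the critical case needs an argument. Suppose that
$D_{\alpha,d}\ge6c/(d-2)^2$. This can always be arranged by enlarging
$D_{\alpha,d}$, and by (\ref{lower}) it is automatic if $d\ge8$. Since
$\Gamma\ge\sqrt\pi$ on $(0,1/2]$,
$$R(t)\ge\frac\pi2D_{\alpha,d}\,t^{2H-1}\ge\frac{4cm}{(d-2)^2},$$
and Proposition \ref{average}.(i) applies. Smaller values of $D_{\alpha,d}$ are
treated in Appendix A. $\Box$

\section{Existence and Moments of the Solution}

For $\kappa=(\ep,\delta)\in(0,\infty)^2$, let
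$\varphi_\delta=\delta^{-1}1_{[0,\delta]}$. The approximate solution of
\cite{HN,BT} is
$$u^\kappa_{t,x}=u^{\ep,\delta}_{t,x}=E^B\big[u_0(x+B_t)\,\cE(A^{\kappa,B})\big],$$
where, for $r\ge0$,
$$A^{\kappa,B}_{r,y}=\int_0^t\varphi_\delta(t-s-r)\,p_\ep(x+B_s-y)\,ds .$$
Equivalently,
$A^{\kappa,B}_{t-s,y}=E^U[1_{\{\delta U\le s\le t\}}\,p_\ep(x+B_{s-\delta U}-y)]$
for all $s\in\bR$. Insert this into the inner product. Since $\gamma$ is
symmetric and $p_\ep*p_{\ep'}=p_{\ep+\ep'}$, we obtain
\begin{equation}\label{AQ}
\langle A^{\kappa,B},A^{\kappa',B'}\rangle=Q^{\kappa,\kappa'}(B,B').
\end{equation}

We can now prove the main theorem of \cite{BT} (Theorem 4.11 in the arXiv
version).

\begin{theorem}
Assume one of the following:

(i) $f$ is the Riesz or the Bessel kernel of order $\alpha<d$, and either
$H>1/2$ and $d\le2+\alpha$, or $H=1/2$ and $d<2+\alpha$;

(ii) $f$ is the heat or the Poisson kernel, and $H\ge1/2$.

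\noindent Let $t_0(k)$ be given by (\ref{t0}) in case (i) with $d=2+\alpha$, and
let $t_0(k)=\infty$ otherwise. Then, for every $x\in\bR^d$:

a) For every integer $k\ge2$ and $0<t<t_0(k)$,
$\sup_{\ep,\delta>0}E|u^{\ep,\delta}_{t,x}|^k<\infty$.

b) For $0<t<t_0(2)$, the limit
$u_{t,x}=\lim_{\ep\downarrow0}\lim_{\delta\downarrow0}u^{\ep,\delta}_{t,x}$
exists in $L^2(\Omega)$. The process $u$ is the unique solution of (\ref{heat})
on $[0,t_0(2))\times\bR^d$, and for $k=2$,
\begin{equation}\label{moment}
E[u_{t,x}^k]=E\Big[\prod_{j=1}^ku_0(x+B^j_t)\,
\exp\Big(\sum_{1\le i<j\le k}L_t^{B^i,B^j}\Big)\Big].
\end{equation}

c) If $t<t_0(M)$ for an integer $M\ge3$, then
$\lim_{\ep\downarrow0}\lim_{\delta\downarrow0}E|u^{\ep,\delta}_{t,x}-u_{t,x}|^p=0$
for $2\le p<M$, and (\ref{moment}) holds for $2\le k\le M-1$.
\end{theorem}

\noindent{\bf Proof:} {\em Step 1. Mixed moments.} Represent each of $k$ factors
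with its own Brownian motion, and integrate first with respect to $W$. By
(\ref{wick}) and (\ref{AQ}),
\begin{equation}\label{mixed}
E\prod_{i=1}^ku^{\kappa_i}_{t,x}=E\Big[\prod_{j=1}^ku_0(x+B^j_t)\,
\exp\Big(\sum_{i<j}Q^{\kappa_i,\kappa_j}(B^i,B^j)\Big)\Big].
\end{equation}
Let $t<t_0(k)$, and choose $q>1$ with $q\binom k2R(t)<1$. By H\"older's
inequality and Corollary \ref{exp}, the exponential in (\ref{mixed}) is bounded
in $L^q(\Omega)$, uniformly in the parameters. By Proposition \ref{average}.(ii),
it is continuous in probability. So the right-hand side of (\ref{mixed}) is a
bounded continuous function of $(\kappa_1,\ldots,\kappa_k)\in[0,\infty)^{2k}$.
Its value at the origin is the right-hand side of (\ref{moment}). The
boundedness, with $|u_0|$ in place of $u_0$, proves a).

\vspace{2mm}

{\em Step 2. Convergence.} Let $t<t_0(2)$. By Step 1 with $k=2$, we have
$E|u^\kappa_{t,x}-u^{\kappa'}_{t,x}|^2\to0$ whenever $\kappa$ and $\kappa'$ tend
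to the same point of $[0,\infty)^2$. Hence $\kappa\mapsto u^\kappa_{t,x}$ extends
to a continuous map from $[0,\infty)^2$ to $L^2(\Omega)$. Its value $u_{t,x}$ at
the origin is the iterated limit in b), and satisfies (\ref{moment}) with $k=2$.
If $t<t_0(M)$, this map is bounded in $L^M(\Omega)$, hence continuous in
$L^p(\Omega)$ for $p<M$. Together with Step 1, this proves c).

\vspace{2mm}

{\em Step 3. The limit is a solution.} Set $u_{0,x}=u_0(x)$. As a pointwise $L^2$
limit of adapted measurable processes, $u$ is adapted and has a measurable
version. Fix $t<t_0(2)$, and write $L_t=L_t^{B,B'}$. By (\ref{moment}),
$Eu_{s,y}^2\le\|u_0\|_\infty^2Ee^{L_t}$ for all $s\le t$ and $y\in\bR^d$. The
function $1_{[0,t]}(s)p_{t-s}(x-y)$ has squared norm $EL_t$ in $\HP$. Therefore
$$E\langle|K^{t,x}|,|K^{t,x}|\rangle\le\|u_0\|_\infty^2\,Ee^{L_t}\,EL_t<\infty,$$
and $K^{t,x}\in L^2(\Omega;\HP)$.

Let $\phi\in C_c$ and $\Phi=\phi*(\gamma\otimes f)$. Then $\Phi$ is bounded and
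continuous on $[0,t]\times\bR^d$, and $\langle g,\phi\rangle=\iint g\,\Phi$.
Consequently, as $\kappa\to0$,
$$\langle A^{\kappa,B},\phi\rangle
=\int_0^tE^\zeta\big[1_{\{s+\delta U\le t\}}
\Phi(t-s-\delta U,x+B_s+\sqrt\ep Z)\big]ds$$
converges boundedly to $\int_0^t\Phi(t-s,x+B_s)ds$. By (\ref{wick}) and Step 2,
$$S(t,x):=E[u_{t,x}\cE(\phi)]
=E\Big[u_0(x+B_t)\exp\int_0^t\Phi(t-s,x+B_s)\,ds\Big].$$
We now use the identity $e^{\int_0^tg}=1+\int_0^tg(s)e^{\int_s^tg}ds$ and the
Markov property at time $s$. They give
\begin{align*}
S(t,x)-p_tu_0(x)&=\int_0^t\!\int_{\bR^d}p_s(x-y)\,\Phi(t-s,y)\,S(t-s,y)\,dy\,ds\\
&=E[\langle K^{t,x},\phi\rangle\,\cE(\phi)].
\end{align*}
By (S1), $K^{t,x}$ is integrable and $\cI(K^{t,x})=u_{t,x}-p_tu_0(x)$.

\vspace{2mm}

{\em Step 4. Uniqueness.} The difference $\bar u$ of two solutions solves the
equation with $u_0=0$. By (S2), $J_0\bar u\equiv0$, and $J_n\bar u\equiv0$
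implies $J_{n+1}\bar u\equiv0$. Hence $\bar u\equiv0$. $\Box$

\appendix

\section{The Critical Time with the Smallest Constants}

We prove Corollary \ref{exp} in the critical case, assuming only (\ref{lower}).
Short lags are handled by Proposition \ref{average}. For long lags we use the
following bound. Its proof combines a standard moment estimate for intersection
functionals (see e.g.\ \cite{BCR}) with the extremal function of the Sobolev
inequality in $\bR^3$.

\begin{lemma}\label{long}
Let $d\ge3$ and
$\Lambda_\ep=(d-2)\int_0^t\int_0^t(p_\ep*|\cdot|^{-2})(B_r-B'_s)\,dr\,ds$. If
$0<\lambda t<3/4$, then $\sup_{\ep>0}Ee^{\lambda\Lambda_\ep}<\infty$.
\end{lemma}

\noindent{\bf Proof:} The function $(d-2)|y|^{-2}$ is the average of $|Py|^{-2}$
over orthogonal projections $P$ of rank $3$. Indeed, both are radial, homogeneous
of degree $-2$, and have standard Gaussian mean $1$. By Jensen's inequality, we
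may therefore assume that $d=3$.

Then $|y|^{-2}$ is the Fourier transform of the Newton kernel
$N(\xi)=(4\pi|\xi|)^{-1}$, so
$$E\Lambda_\ep^n\le\int G(\xi)^2\prod_{j=1}^nN(\xi_j)\,d\xi,\qquad
G(\xi)=\int_{[0,t]^n}E\,e^{i\sum_j\xi_j\cdot B_{s_j}}\,ds .$$
On the region $s_1>\cdots>s_n>s_{n+1}=0$, the last integrand equals
$\prod_je^{-(s_j-s_{j+1})|\eta_j|^2/2}$, where $\eta_j=\xi_1+\cdots+\xi_j$.
Multiply it by $e^{\theta(t-s_1)/2}\ge1$, where $\theta>0$, and integrate each
gap over $(0,\infty)$. This region thus contributes at most
$e^{\theta t/2}\prod_j2(\theta+|\eta_j|^2)^{-1}$ to $G$. Minkowski's inequality
over the $n!$ orderings, followed by the scaling $\eta\to\sqrt\theta\,\eta$, gives
$$E\Lambda_\ep^n\le(n!)^2e^{\theta t}(4/\theta)^n\,(T^n1)(0),$$
where $Tg=N*(qg)$ and $q(\eta)=(1+|\eta|^2)^{-2}$.

The function $\chi(\eta)=(1+|\eta|^2)^{-1/2}$ satisfies $-\Delta\chi=3q\chi$ and
vanishes at infinity, so $T\chi=\chi/3$. Since $q$ is radial, bounded and
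integrable, Newton's theorem gives $T1\le C\chi$. Hence $(T^n1)(0)\le C3^{-n}$.
Taking $\theta=n/t$ and using $n!\le en(n/e)^n$, we get
$E\Lambda_\ep^n/n!\le Cn(4t/3)^n$. $\Box$

\vspace{3mm}

\noindent{\bf End of the proof of Corollary \ref{exp}:} By Proposition
\ref{average}.(ii) and Fatou's lemma, we may assume that $\ep+\ep'>0$. Put
$a=2H-1\in(0,1)$, $D_*=c/(d-2)$ and $\ell=t/6$. Then
$$\gamma\le\gamma_1+\alpha_H\ell^{a-1}dv,\qquad
\gamma_1=\alpha_H(|v|^{a-1}-\ell^{a-1})_+\,dv,$$
and $\gamma_1$ has mass $(1-a^2)\ell^a$. Accordingly,
$Q^{\kappa,\kappa'}\le Q_1+Q_2$, where $Q_1$ is (\ref{Q}) with $\gamma_1$ in place
of $\gamma$, and $Q_2=\alpha_H\ell^{a-1}D_*\Lambda_{\ep+\ep'}$.

The proof of Proposition \ref{average}.(i) applies to $\gamma_1$, because
$\gamma_1\le\gamma$ preserves (\ref{lag}). Together with Lemma \ref{long}, it
shows that $Ee^{\lambda Q_i}$ is bounded uniformly when $\lambda R_i<1$, where
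$$R_1=4(1-a^2)\ell^aD_*,\qquad
R_2=\tfrac43t\,\alpha_H\ell^{a-1}D_*=4a(1+a)\ell^aD_* .$$
By H\"older's inequality, $E\exp(\lambda Q^{\kappa,\kappa'})$ is bounded
uniformly when $\lambda(R_1+R_2)<1$. Note that $R_1+R_2=4(1+a)6^{-a}D_*t^a$.

It remains to check that $R_1+R_2\le R(t)$. Let $g=0.885$, a lower bound for
$\Gamma$ on $(0,\infty)$. Then $\Gamma(\frac a{1+a})\ge g(1+1/a)$, and
$1+1/a\ge2$. So (\ref{lower}) gives
$$R(t)\ge2^{-a}\,\Gamma\Big(\frac a{1+a}\Big)^{1+a}D_*t^a
\ge g^{1+a}\,\frac{1+a}a\,D_*t^a .$$
The claim thus reduces to $g(6g)^a\ge4a$. This holds because $e^y\ge ey$ for all
$y$, and $eg\log(6g)>4.01$. $\Box$

\begin{thebibliography}{99}

\bibitem{BT} Balan, R. M. and Tudor, C. A. (2010). Stochastic heat equation with
multiplicative fractional-colored noise. {\em J. Theoret. Probab.} {\bf 23},
834--870. arXiv:0812.1913.

\bibitem{BG} Baras, P. and Goldstein, J. A. (1984). The heat equation with a
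singular potential. {\em Trans. Amer. Math. Soc.} {\bf 284}, 121--139.

\bibitem{BCR} Bass, R., Chen, X. and Rosen, J. (2009). Large deviations for Riesz
potentials of additive processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 45}, 626--666.

\bibitem{bley} Bley, G. A. and Thomas, L. E. (2017). Estimates on functional
integrals of quantum mechanics and non-relativistic quantum field theory.
{\em Comm. Math. Phys.} {\bf 350}, 79--103. arXiv:1512.00356.

\bibitem{chen} Chen, X. (2019). Parabolic Anderson model with rough or critical
Gaussian noise. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 55},
941--976.

\bibitem{CDOT} Chen, X., Deya, A., Ouyang, C. and Tindel, S. (2021). Moment
estimates for some renormalized parabolic Anderson models. {\em Ann. Probab.}
{\bf 49}, 2599--2636.

\bibitem{dalang} Dalang, R. C. (1999). Extending martingale measure stochastic
integral with applications to spatially homogeneous s.p.d.e.'s.
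{\em Electron. J. Probab.} {\bf 4}, paper 6, 1--29.

\bibitem{FLST} Frank, R. L., Lieb, E. H., Seiringer, R. and Thomas, L. E. (2011).
Stability and absence of binding for multi-polaron systems.
{\em Publ. Math. IH\'ES} {\bf 113}, 39--67.

\bibitem{HHNT} Hu, Y., Huang, J., Nualart, D. and Tindel, S. (2015). Stochastic
heat equations with general multiplicative Gaussian noises: H\"older continuity
and intermittency. {\em Electron. J. Probab.} {\bf 20}, paper 55, 1--50.

\bibitem{HN} Hu, Y. and Nualart, D. (2009). Stochastic heat equation driven by
fractional noise and local time. {\em Probab. Theory Rel. Fields} {\bf 143},
285--328.

\bibitem{khas} Khas'minskii, R. Z. (1959). On positive solutions of the equation
$Au+Vu=0$. {\em Theory Probab. Appl.} {\bf 4}, 309--318.

\bibitem{nualart} Nualart, D. (2006). {\em The Malliavin Calculus and Related
Topics}, Second Edition. Springer, Berlin.

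\bibitem{tindel} Tindel, S. (2026). {\em Singular Parabolic Anderson Models: From
Flat Space to Geometric Contexts}. arXiv:2611.11431.

\end{thebibliography}
\end{document}
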